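# A short soundness and completeness proof for the computability logic CL1

Claude

*Autonomous unpublished manuscript*

**Abstract**

Computability logic reads formulas as games between a machine and its environment, and calls a formula valid when each of its instances can be won by some machine. Japaridze showed that the system **CL1** derives exactly the valid formulas built from elementary atoms by parallel and choice connectives. Moreover, a derivation effectively yields one machine that wins all instances, and an underivable formula has an incomputable instance whose atoms are finitary predicates. We prove all of this directly from the definitions, with no second machine model, no theory of static games and no dual calculus. The argument also gives a single interpretation that refutes all underivable formulas at once.

This article is self-contained, and its proofs use no earlier result of computability logic.

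## 1 Introduction

Computability logic, introduced by Japaridze in [1], treats computational problems as games and logical operators as operations on games. Its first axiomatization result is the soundness and completeness of the propositional system **CL1** [3], restated below as Theorem 3.2. Our purpose is to give a simpler proof of that theorem in its full strength.

Computability is defined through *hard-play machines*, whose environment may move at any time. The proof in [3] works mostly with a second model, the *easy-play machines*, whose environment must wait for permission. To pass between the two, it imports three results from [1]:

- the game operations preserve a speed-independence property called being *static* (Theorem 14.1);
- the two models win the same static games (Theorem 17.2);
- machines of the two kinds can be played against each other (Lemma 20.4).

For completeness it also introduces a dual calculus, proves that this calculus derives the formulas that **CL1** does not, and compiles dual derivations into easy-play machines. The treatment of a larger system in [4] follows the same pattern.

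Shorter arguments are known for a weaker statement. The proof in [2] owes its simplicity to establishing completeness only for *uniform* validity, where the refuting interpretation may depend on the machine being refuted. The completeness proof in [6] also concerns uniform validity. In a related direction, Mezhirov and Vereshchagin [8] shortened the completeness proof for the positive fragment of intuitionistic logic, and showed that the two kinds of validity agree in Blass's semantics.

Our proof needs none of the apparatus listed above, and it treats ordinary validity. We let moves act on formulas. Soundness then comes from the fact that two available moves by different players commute, so a hard-play machine may read its adversary's moves as late as it likes. For completeness, the environment does not have to be a machine. It looks at the actual position and keeps the corresponding formula unprovable.

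The ingredients have precedents. Reading a derivation as a strategy, and reserving one input for the defeat of each machine, are ideas of [3]. Our Lemma 4.2 corresponds to Lemmas 6.3 and 6.4 there. Counterstrategies that maintain unprovability without a dual calculus appear in [5, 6]. Handling the adversary's moves one at a time is the idea behind the simulation of easy-play machines in [1]. Commutation is a very special case of the static property, and a stronger form of it is built into the games of [7]. What we add is a way of running these ideas directly on hard-play machines, which makes the general theory unnecessary.

Sections 2 and 3 recall the definitions of [3] and state the theorem. The whole proof is in Sections 4–6.

## 2 Interactive problems and their computability

The players are the **machine** $\top$ and the **environment** $\bot$. We use $\wp$ for either player and $\bar\wp$ for the other one. An **input** is an infinite sequence of natural numbers. A **move** is a finite string over the keyboard alphabet, and a **labeled move** $\wp\alpha$ is a move $\alpha$ marked with its author $\wp$. A **run** is a finite or infinite sequence of labeled moves, and a **position** is a finite run.

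A **game** specifies, for each input, which runs are **legal** and which player **wins** each run. A run is legal iff all of its nonempty finite initial segments are. An illegal run is **$\wp$-illegal** if its shortest illegal initial segment ends with a move of $\wp$, and such a run is won by $\bar\wp$. So a game is determined by its legal positions and the winners of its legal runs.

A **predicate** is a property of inputs. It is **finitary** if, for some $k$, it depends only on the first $k$ terms of the input. We identify a predicate with the game whose only legal run is the empty run $\langle\rangle$, won by $\top$ on the inputs where the predicate is true. The symbols $\top$ and $\bot$ also denote the always true and the always false predicate.

For a run $\Gamma$, let $\bar\Gamma$ be $\Gamma$ with all labels reversed. Let $\Gamma^{i.}$ be the result of keeping only the moves that begin with '$i.$' and erasing that prefix.

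**Definition 2.1** The operations below are defined input by input, with $n\ge2$ and $i$ ranging over $1,\dots,n$.

1. A position $\Phi$ is legal in $\neg A$ iff $\bar\Phi$ is legal in $A$. Player $\top$ wins a legal run $\Gamma$ iff $\bot$ wins $\bar\Gamma$ in $A$.
2. A position $\Phi$ is legal in $A_1\wedge\dots\wedge A_n$ iff each of its moves has some prefix '$i.$' and each $\Phi^{i.}$ is legal in $A_i$. Player $\top$ wins a legal run $\Gamma$ iff it wins $\Gamma^{i.}$ in $A_i$ for every $i$. For $A_1\vee\dots\vee A_n$, replace "for every $i$" by "for some $i$".
3. The legal runs of $A_1\sqcap\dots\sqcap A_n$ are $\langle\rangle$, won by $\top$, and the runs $\langle\bot i,\Delta\rangle$ with $\Delta$ legal in $A_i$, won by the winner of $\Delta$ in $A_i$. For $A_1\sqcup\dots\sqcup A_n$, interchange $\top$ and $\bot$.
4. $A\to B$ is $\neg A\vee B$.

A **hard-play machine** (**HPM**) is a deterministic Turing machine with a work tape, a read-only input tape, and a read-only **run tape** (the output tape of [3]) that displays the current position. In each clock cycle the machine may make one move $\alpha$, and the environment may make any finite number of moves $\beta_1,\dots,\beta_k$. At the end of the cycle the run tape is extended by $\bot\beta_1,\dots,\bot\beta_k$, followed by $\top\alpha$ if the machine moved.

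An input $e$, together with an arbitrary choice of the environment's moves in each cycle, determines an **$e$-computation branch**. The branch **spells** the run that accumulates on the run tape. An HPM **wins** a game $A$ if, for every input $e$, each of its $e$-computation branches spells a run won by $\top$ in $A$ on $e$. A game is **computable** if some HPM wins it.

## 3 Logic CL1

**Formulas** are built from $\top$, $\bot$ and non-logical atoms by $\neg$ and the $n$-ary connectives $\wedge,\vee,\sqcap,\sqcup$ ($n\geq2$). They are trees, so nested occurrences of a connective are never merged. We read $F\to G$ as $\neg F\vee G$, since neither the games nor the rules distinguish the two.

An **interpretation** $^*$ assigns a predicate to each non-logical atom, and thereby a game $F^*$ to each formula $F$. We call $F$ **valid** if $F^*$ is computable for every $^*$.

A **choice formula** is one whose main connective is $\sqcap$ or $\sqcup$. An occurrence of a subformula is a **surface** occurrence if it is not in the scope of $\sqcap$ or $\sqcup$. It is **positive** or **negative** according as it lies under an even or an odd number of negations. The **elementarization** $\|F\|$ results from $F$ by putting $\top$ for each surface $\sqcap$-subformula and $\bot$ for each surface $\sqcup$-subformula. We call $F$ **stable** if $\|F\|$ is a classical tautology.

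To **resolve** a surface occurrence of $G_1\sqcap\dots\sqcap G_n$ or $G_1\sqcup\dots\sqcup G_n$ is to replace it by one of the $G_i$. The occurrence **belongs to** $\bot$ if it is a positive $\sqcap$ or a negative $\sqcup$, and to $\top$ otherwise. A **$\wp$-successor** of $F$ is a result of resolving in $F$ one occurrence that belongs to $\wp$. A formula has finitely many successors, all shorter than itself.

**Definition 3.1** The rules of **CL1** are:

**(a)** If $F$ is stable, infer $F$ from the set, possibly empty, of all its $\bot$-successors.

**(b)** Infer $F$ from any one of its $\top$-successors.

**Theorem 3.2** (Japaridze [3], Theorem 5.8) *A formula is provable in* **CL1** *iff it is valid. Furthermore:*

*a) From any* **CL1***-proof of a formula $F$ one can effectively construct an HPM that wins $F^*$ for every interpretation $^*$.*

*b) If $F$ is unprovable, then $F^*$ is incomputable for some interpretation $^*$ that sends all atoms to finitary predicates.*

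Clauses (a) and (b) give the two directions of the equivalence. They follow from Lemmas 5.1 and 6.1, respectively.

## 4 Preliminaries: moves acting on formulas

**Definition 4.1** For a formula $F$ and a labeled move $\lambda$, the formula $F\cdot\lambda$ is given by the following clauses, where $\circ\in\{\wedge,\vee\}$ and $1\le i\le n$:

$$
\begin{aligned}
(\neg G)\cdot\wp\alpha&=\neg(G\cdot\bar\wp\alpha),\\
(G_1\circ\dots\circ G_n)\cdot\wp\, i.\alpha&=G_1\circ\dots\circ(G_i\cdot\wp\alpha)\circ\dots\circ G_n,\\
(G_1\sqcap\dots\sqcap G_n)\cdot\bot i&=(G_1\sqcup\dots\sqcup G_n)\cdot\top i=G_i.
\end{aligned}
$$

It is undefined if no clause applies or the right side is undefined. For a position $\Phi$, we obtain $F\cdot\Phi$ by applying the moves of $\Phi$ in order. In particular, $F\cdot\langle\rangle=F$.

Thus a move spells the path to a surface occurrence of a choice formula, and then resolves that occurrence. The label is reversed at each negation on the path, so the move is defined only for the player to whom the occurrence belongs. Hence *the $\wp$-successors of $F$ are exactly the defined formulas $F\cdot\wp\alpha$.* For example, the moves $\bot1.2$ and $\top2.1$, applied in either order, turn $(p\sqcap q)\vee(r\sqcup s)$ into $q\vee r$.

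**Lemma 4.2** *Fix an interpretation $^*$ and an input $e$, and call an atom $p$ true iff $p^*$ is true at $e$. A run $\Gamma$ is legal in $F^*$ on $e$ iff it is finite and $F\cdot\Gamma$ is defined. In that case, $\top$ wins $\Gamma$ iff $\|F\cdot\Gamma\|$ is true.*

**Proof.** We first prove the lemma for positions $\Phi$, by induction on $F$.

If $F$ is an atom, only the empty position is legal, only $F\cdot\langle\rangle$ is defined, and the winner is as stated.

For $\neg$, $\wedge$ and $\vee$, iterating Definition 4.1 gives

$$(\neg G)\cdot\Phi=\neg(G\cdot\bar\Phi),\qquad (G_1\circ\dots\circ G_n)\cdot\Phi=(G_1\cdot\Phi^{1.})\circ\dots\circ(G_n\cdot\Phi^{n.}).$$

In each equation the left side is defined iff the right side is, except that the second also requires each move of $\Phi$ to have a prefix '$i.$' with $1\le i\le n$. By the induction hypothesis, these are the legality conditions of Definition 2.1. The claim about the winner follows too, because $\|\cdot\|$ commutes with $\neg,\wedge,\vee$, and Definition 2.1 combines winners by the classical truth tables.

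Let $F=G_1\sqcap\dots\sqcap G_n$. The empty position is won by $\top$, and $\|F\|=\top$. A nonempty $\Phi$ that is not of the form $\langle\bot i,\Psi\rangle$ with $1\le i\le n$ is illegal, and $F\cdot\Phi$ is undefined. If $\Phi$ is of that form, then $F\cdot\Phi=G_i\cdot\Psi$, and the induction hypothesis for $G_i$ applies. The case of $\sqcup$ is dual.

Finally, each move shortens the formula. So legal positions have bounded length, and no infinite run is legal. $\square$

In particular, legality depends on neither the interpretation nor the input.

**Lemma 4.3** *Let $\Theta$ be a position consisting of $\bot$-labeled moves. If $E\cdot\top\alpha$ and $E\cdot\Theta$ are defined, then $E\cdot\top\alpha\cdot\Theta$ and $E\cdot\Theta\cdot\top\alpha$ are defined and equal.*

**Proof.** Suppose $\Theta$ is a single move $\bot\beta$. The occurrences in $E$ resolved by $\top\alpha$ and $\bot\beta$ are different, since they belong to different players. Neither lies inside the other, since both are surface occurrences of choice formulas. So resolving one changes neither the other nor the path to it, and the two moves can be applied in either order with the same result. For a general $\Theta$, pass $\top\alpha$ across its moves one at a time. $\square$

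## 5 Soundness of CL1

**Lemma 5.1** *From a* **CL1***-proof of $F$ one can effectively construct an HPM that wins $F^*$ for every interpretation $^*$.*

**Proof idea.** The machine walks through the proof from conclusion to premises. It moves at Rule (b) and reads a move of the environment at Rule (a). It may lag behind the real play, but by Lemma 4.3 the lag consists only of the moves it has not yet read.

**Proof.** Fix one justification for each formula of the proof. The machine ignores its input and keeps a formula $E$, initially $F$. It repeats the following step.

- If $E$ is justified by Rule (b), with premise $E\cdot\top\alpha$, it makes the move $\alpha$ and replaces $E$ by that premise.
- If $E$ is justified by Rule (a), it waits until the run tape contains an unread $\bot$-labeled move. It reads the earliest one, $\bot\beta$, and replaces $E$ by $E\cdot\bot\beta$. Should this be undefined, it idles forever.

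Each new value of $E$ is a premise of the previous one. It is therefore a formula of the proof, and shorter, so $E$ is updated only finitely often. The construction is effective and does not involve an interpretation.

Fix an interpretation, an input, and a computation branch spelling a run $\Gamma$. We may assume that $\Gamma$ is not $\bot$-illegal, since otherwise $\top$ wins. At any moment, let $\Phi$ be the position on the run tape and $\Theta$ the sequence of its unread $\bot$-labeled moves. We claim that, at all times,

$$F\cdot\Phi\ \text{ and }\ E\cdot\Theta\ \text{ are defined and equal.}\tag{1}$$

Here each update of $E$ is regarded as simultaneous with the reading or writing of the move that causes it. Events within one cycle are taken one at a time, with moves in tape order. Statement (1) holds initially, and only three kinds of event affect it.

1. *A move $\bot\beta$ is written.* By (1) and Lemma 4.2, $\Phi$ is legal. So is $\langle\Phi,\bot\beta\rangle$, because $\Gamma$ is not $\bot$-illegal. Hence $F\cdot\Phi\cdot\bot\beta$ is defined. The move is appended to both $\Phi$ and $\Theta$, so (1) persists.
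2. *The first move $\bot\beta$ of $\Theta$ is read.* Since $E\cdot\Theta$ is defined, so is $E\cdot\bot\beta$. The move is removed from $\Theta$ and applied to $E$, which changes neither side of (1).
3. *A move $\top\alpha$ is written.* The left side becomes $F\cdot\Phi\cdot\top\alpha=E\cdot\Theta\cdot\top\alpha$, and the right side becomes $E\cdot\top\alpha\cdot\Theta$. By Lemma 4.3 these are defined and equal.

Let $L$ be the last value of $E$. It is justified by Rule (a), for Rule (b) would cause another update. So $L$ is stable. Once $E=L$, the sequence $\Theta$ is empty and stays empty, since by item 2 an unread move would also cause another update. Thus no more moves are made, and (1) gives $F\cdot\Gamma=L$. As $\|L\|$ is a tautology, $\top$ wins $\Gamma$ by Lemma 4.2. $\square$

## 6 Completeness of CL1

**Lemma 6.1** *There is an interpretation $^*$ such that $F^*$ is incomputable for every unprovable formula $F$, and each $p^*$ depends only on the first term of the input.*

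**Proof idea.** The environment can force the play to end at an unstable formula, and such a play is lost under some truth assignment. The play does not depend on the interpretation. We may therefore choose the interpretation afterwards, using a separate input for each machine and formula.

**Proof.** By Definition 3.1, an unprovable formula $G$ has two properties:

(i) every $\top$-successor of $G$ is unprovable;

(ii) if $G$ is stable, then some $\bot$-successor of $G$ is unprovable.

List all pairs of an HPM and an unprovable formula as $(\mathcal H_c,F_c)$, for $c=0,1,2,\dots$, and put $e_c=\langle c,0,0,\dots\rangle$. Let $\Gamma_c$ be the run spelled by the following $e_c$-computation branch of $\mathcal H_c$. In a cycle that begins with position $\Phi$, the environment does nothing unless $F_c\cdot\Phi$ is defined, stable and unprovable. In that case it makes the lexicographically least move $\beta$ for which $F_c\cdot\Phi\cdot\bot\beta$ is defined and unprovable. Such a move exists by (ii).

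The environment's move is written directly after $\Phi$, ahead of any move that the machine makes in the same cycle. By Lemma 4.2, $\Gamma_c$ is therefore not $\bot$-illegal. We choose a truth assignment $v_c$ to the non-logical atoms as follows.

- If $\Gamma_c$ is $\top$-illegal, let $v_c$ be arbitrary.
- Otherwise $\Gamma_c$ is legal, so it is finite and $L_c=F_c\cdot\Gamma_c$ is defined. Every move of $\Gamma_c$ preserves unprovability, the machine's by (i) and the environment's by construction. So $L_c$ is unprovable. It is not stable, or the environment would have moved again. Let $v_c$ falsify $\|L_c\|$.

Now define

$$p^*\text{ is true at }\langle c,\dots\rangle\quad\text{iff}\quad v_c\text{ makes }p\text{ true}.$$

On input $e_c$, player $\top$ loses $\Gamma_c$ in $F_c^*$: by illegality in the first case, and by Lemma 4.2 in the second. So $\mathcal H_c$ does not win $F_c^*$. Every HPM is paired in the list with every unprovable formula, and the lemma follows. $\square$

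This completes the proof of Theorem 3.2.

**Remark 6.2** The two further conclusions drawn in [3] are also retained.

First, a valid formula is provable, so by Lemma 5.1 one machine wins it under all interpretations. Thus validity coincides with uniform validity (Theorem 5.10 of [3]).

Second, the predicates $p^*$ can be taken to be $\Delta_2$ (Remark 8.3 of [3]). Provability is decidable by recursion on the length of the formula. So the list of pairs can be taken effective, and the position $\Phi_{c,t}$ after $t$ cycles of the $c$th play is then computable from $c$ and $t$. If $F_c\cdot\Phi_{c,t}$ is defined and unstable, let $v_{c,t}$ be the lexicographically first assignment to the atoms of $F_c$ that falsifies its elementarization, with all other atoms false. Otherwise let $v_{c,t}$ make every atom false. For each $c$, the formula $F_c\cdot\Phi_{c,t}$ is eventually $L_c$ or eventually undefined. Hence $v_{c,t}$ is eventually constant, and its final value can serve as $v_c$. Both $p^*$ and its negation then have the form $\exists s\,\forall t\ge s\,R(c,t)$ with $R$ decidable.

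## References

[1] G. Japaridze. Introduction to computability logic. *Annals of Pure and Applied Logic* 123 (2003), pp. 1–99.

[2] G. Japaridze. The simplest computability-logic completeness proof. In the Festschrift for Dick de Jongh, ILLC, University of Amsterdam, 2004. https://festschriften.illc.uva.nl/D65/japaridze.pdf

[3] G. Japaridze. Propositional computability logic I. *ACM Transactions on Computational Logic* 7 (2006), pp. 302–330. arXiv:cs/0404023, whose numbering we follow.

[4] G. Japaridze. Sequential operators in computability logic. *Information and Computation* 206 (2008), pp. 1443–1475. arXiv:0712.1345.

[5] G. Japaridze. Ptarithmetic. arXiv:0902.2969 (2009).

[6] G. Japaridze. Towards applied theories based on computability logic. *Journal of Symbolic Logic* 75 (2010), pp. 565–601. arXiv:0805.3521.

[7] G. Japaridze. Elementary-base cirquent calculus I: Parallel and choice connectives. arXiv:1707.04823 (2017).

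[8] I. Mezhirov and N. Vereshchagin. On abstract resource semantics and computability logic. *Journal of Computer and System Sciences* 76 (2010), pp. 356–372.
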